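\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\la}{\lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Uniform Sobolev estimates for singular potentials]
{A short proof of the uniform Sobolev and quasimode estimates in $\R^n$ for singular potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the uniform Sobolev and quasimode estimates of Huang and Sogge for $-\Delta+V$ with $V\in L^{n/2}(\R^n)$, in the full range of exponents. Both follow from the case $V\equiv0$ through a single a priori inequality, which is proved with the Riemann--Lebesgue lemma and a Neumann series.
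\end{abstract}

\maketitle

\section{Introduction and main results}

Our goal is to give an elementary way of passing from the uniform Sobolev inequalities of Kenig, Ruiz and Sogge \cite{KRS} and the Stein--Tomas restriction theorem \cite{St93,T} to the corresponding estimates for
\begin{equation}\label{HV}
H_V=-\Delta+V(x),\qquad V\in L^{n/2}(\R^n)\ \text{real-valued},\quad n\ge3.
\end{equation}
These estimates were proved by Huang and Sogge \cite{HS}. Their paper followed work of Blair, Sire and Sogge \cite{BSS}, which covers small potentials in $\R^n$, and of Blair, Huang, Sire and Sogge \cite{BHSS} on compact manifolds.

As usual, $H_V$ is defined by its quadratic form. Since $V$ is the sum of a bounded function and a function with arbitrarily small $L^{n/2}$ norm, Sobolev's inequality and \cite[Theorem X.17]{RS} show that $H_V$ is self-adjoint and bounded below, with
$$\Dom(H_V)=\{u\in H^1(\R^n):\ -\Delta u+Vu\in L^2(\R^n)\}.$$
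We fix $N_0>0$ with $\operatorname{Spec}H_V\subset[-N_0,\infty)$, and we define $p(q)$ by
$$\tfrac1{p(q)}-\tfrac1q=\tfrac2n .$$

The result that we shall reprove is the main theorem of \cite{HS}.

\begin{theorem}\label{main}
Let $H_V$ be as in \eqref{HV}, and let $\Lambda$ be sufficiently large, depending on $n$, $q$ and $V$. If
\begin{equation}\label{range1}
\min\bigl(q,\,p(q)'\bigr)>\tfrac{2n}{n-1},
\end{equation}
then for every $\delta>0$ we have
\begin{equation}\label{sob}
\|(H_V-\zeta)^{-1}f\|_q\lesssim\|f\|_{p(q)},\qquad \zeta\in\Omega_\delta,
\end{equation}
where
$$\Omega_\delta=\bigl\{\zeta\in\C\setminus[-N_0,\infty):\ \dist(\zeta,[-N_0,\infty))\ge\delta\ \text{ if }\Re\zeta<\Lambda^2\bigr\}.$$
If
\begin{equation}\label{range2}
\tfrac{2(n+1)}{n-1}\le q\le\tfrac{2n}{n-4}\ \ (n\ge5),\qquad\text{or}\qquad
\tfrac{2(n+1)}{n-1}\le q<\infty\ \ (n=3,4),
\end{equation}
then for $u\in\Dom(H_V)$, $\la\ge\Lambda$ and $0<\e<\la/2$ we have
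\begin{equation}\label{qm}
\|u\|_q\lesssim\la^{n(1/2-1/q)-3/2}\,\e^{-1/2}\,\|(H_V-\la^2+i\la\e)u\|_2 .
\end{equation}
\end{theorem}

Here $r'$ is the exponent dual to $r$. Implicit constants may depend on $n$, $V$ and the exponents, and in \eqref{sob} also on $\Lambda$ and $\delta$. They are uniform in $\zeta$, $\la$ and $\e$. In \eqref{sob} we take $f\in L^2\cap L^{p(q)}$, and the resolvent extends to $L^{p(q)}$ by density. Applying \eqref{qm} on the range of the spectral projection gives the Stein--Tomas type bound
$$\bigl\|\mathbf 1_{[\la^2,(\la+\e)^2]}(H_V)\bigr\|_{2\to q}\lesssim\e^{1/2}\la^{n(1/2-1/q)-1/2}$$
for the same $q$, $\la$ and $\e$. We do not revisit the Strichartz estimates in \cite{HS}.

Let us describe the earlier proofs, writing $R(\zeta)=(-\Delta-\zeta)^{-1}$. The main step in \cite{HS} is to show that $R(\zeta)V$ has small norm on $L^q$ at high energy. This is done with kernel asymptotics, a dyadic decomposition and Stein's oscillatory integral theorem. As noted there, it also follows from Lemma 3.3 of Mizutani \cite{M}. That lemma has a short proof, but it relies on the resolvent estimates off the line $\frac1p-\frac1q=\frac2n$ due to Kenig, Ruiz and Sogge and to Guti\'errez \cite{Gu}. Mizutani combines these with the Fredholm alternative to obtain a stronger form of \eqref{sob}, which also covers low energies. Both ways of estimating $R(\zeta)V$ require $q<\frac{2n}{n-3}$. To reach the rest of \eqref{range2}, \cite{HS} uses a second bootstrap argument, with frequency cutoffs, Mikhlin's theorem and a Sobolev inequality for $H_V$ from \cite{BHSS}. A third one handles $\Re\zeta<\Lambda^2$.

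We shall estimate $(R(\zeta)V)^2$ instead. When $V$ is bounded with compact support, the middle resolvent in this product acts on $L^2$ of a ball, where its norm tends to zero by the Riemann--Lebesgue lemma. This works whenever $1<p(q)\le2$, which includes every exponent in Theorem~\ref{main}. The outcome is one inequality, \eqref{key} below, and each case of the theorem follows from it in a few lines. We need no resolvent estimates from \cite{Gu}, no oscillatory integrals or frequency decompositions, and no Fredholm theory. Besides Sobolev's theorem, the only substantial results used are the two quoted in the first sentence. These amount to the case $V\equiv0$ of Theorem~\ref{main}, and they are also used in \cite{HS}.

The individual devices are not new. Squaring $R(\zeta)V$ at high energy is familiar in three dimensions; see Goldberg \cite{G1} and Beceanu and Schlag \cite{BS}. Lemma~\ref{decay} is a weak form of a classical estimate of Agmon \cite{A}, and Goldberg \cite{G2} has a version with $L^n$ weights. Bounding a weighted resolvent by integrating the propagator goes back to Kato \cite{K}. Truncating $V$, and reaching large $q$ from the Stein--Tomas exponent by Sobolev's theorem, are ideas used in \cite{BHSS,HS}. Our contribution is to combine them so that one perturbation argument covers all exponents and all spectral parameters.

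\section{Proof of the uniform Sobolev and quasimode estimates}

For $\zeta\notin[0,\infty)$ we regard $R(\zeta)$ as the Fourier multiplier $(|\xi|^2-\zeta)^{-1}$ acting on tempered distributions. In particular, its actions on different Lebesgue spaces are consistent. We shall use three estimates for this operator.

The first is the inequality of Kenig, Ruiz and Sogge \cite[Theorem 2.2]{KRS}: if $q$ satisfies \eqref{range1}, then
\begin{equation}\label{krs}
\|R(\zeta)f\|_q\lesssim\|f\|_{p(q)},\qquad\zeta\in\C\setminus[0,\infty).
\end{equation}
The second is Sobolev's theorem \cite[Chapter V]{St70}, rescaled from $\mu=1$ to any $\mu>0$:
\begin{equation}\label{ell}
\|R(-\mu^2)f\|_q\lesssim\mu^{n(1/r-1/q)-2}\|f\|_r,\qquad 1<r\le q<\infty,\quad\tfrac1r-\tfrac1q\le\tfrac2n .
\end{equation}
The third is the free quasimode estimate at $p_c=\frac{2(n+1)}{n-1}$,
\begin{equation}\label{st}
\|R(\la^2-i\la\e)f\|_{p_c}\lesssim\la^{1/p_c-1}\e^{-1/2}\|f\|_2,\qquad0<\e<\la/2 .
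\end{equation}
This is a standard form of the Stein--Tomas theorem $\|\hat h\|_{L^2(S^{n-1})}\lesssim\|h\|_{p_c'}$ (see \cite{T} and \cite[Chapter IX]{St93}). Indeed, that theorem and scaling give $\int_{|\xi|=r}|\hat h|^2\,d\sigma\lesssim r^{2/p_c}\|h\|_{p_c'}^2$. Since $|r^2-\la^2-i\la\e|\gtrsim(r+\la)|r-\la-i\e|$, Plancherel's theorem yields
$$\|R(\la^2+i\la\e)h\|_2^2\lesssim\la^{2/p_c-2}\,\|h\|_{p_c'}^2\int_0^\infty\frac{dr}{(r-\la)^2+\e^2}\lesssim\la^{2/p_c-2}\e^{-1}\|h\|_{p_c'}^2,$$
which is dual to \eqref{st}.

The potential is handled by the following result.

\begin{proposition}\label{prop}
Let $1<p\le2<q<\infty$ with $p=p(q)$. Let $\Gamma\subset\C\setminus[0,\infty)$ be a set such that $K=\sup_{\zeta\in\Gamma}\|R(\zeta)\|_{p\to q}<\infty$. Then, if $\Lambda$ is large enough,
\begin{equation}\label{key}
\|u\|_q\le2\bigl(1+K\|V\|_{n/2}\bigr)\,\|R(\zeta)(H_V-\zeta)u\|_q
\end{equation}
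for all $u\in\Dom(H_V)$ and all $\zeta\in\Gamma$ with $|\zeta|\ge\Lambda^2$.
\end{proposition}

We do not assume here that $u\in L^q$. We first deduce Theorem~\ref{main}, and then prove the proposition.

\begin{proof}[Proof of Theorem~\ref{main}]
Write $p=p(q)$. Condition \eqref{range1} says that $\frac{2n}{n-1}<q<\frac{2n}{n-3}$, where the upper bound is $\infty$ if $n=3$. It holds for $p_c$, and it holds for $p'$ whenever it holds for $q$. Each of \eqref{range1} and \eqref{range2} implies $1<p\le2<q<\infty$. So, by \eqref{ell}, Proposition~\ref{prop} always applies with $\Gamma=(-\infty,0)$. Under \eqref{range1} it applies with $\Gamma=\C\setminus[0,\infty)$, by \eqref{krs}. We take $\Lambda$ large enough for the finitely many applications below.

\smallskip
\noindent\emph{The estimate \eqref{sob} for $|\zeta|\ge\Lambda^2$.}
If $u=(H_V-\zeta)^{-1}f$, then \eqref{key} and \eqref{krs} give
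$$\|u\|_q\lesssim\|R(\zeta)f\|_q\lesssim\|f\|_p .$$

\smallskip
\noindent\emph{The estimate \eqref{qm}.}
Let $\zeta=\la^2-i\la\e$ and $f=(H_V-\zeta)u$. In the same way, \eqref{key} and \eqref{st} give
\begin{equation}\label{pc}
\|u\|_{p_c}\lesssim\|R(\zeta)f\|_{p_c}\lesssim\la^{n(1/2-1/p_c)-3/2}\e^{-1/2}\|f\|_2,
\end{equation}
because $\frac1{p_c}-1=n(\frac12-\frac1{p_c})-\frac32$.

For the other exponents we use \eqref{key} on the negative axis. Let $q$ satisfy \eqref{range1} or \eqref{range2}, let $\mu\ge\Lambda$, and let $\zeta$ be any complex number with $|\zeta|\le2\mu^2$. Apply \eqref{key} at the point $-\mu^2$, write
$$(H_V+\mu^2)u=(H_V-\zeta)u+(\zeta+\mu^2)u,$$
and use \eqref{ell} on each term. For $r,s\in[p,q]$ this yields
\begin{equation}\label{lift}
\|u\|_q\lesssim\mu^{n(1/s-1/q)-2}\|(H_V-\zeta)u\|_s+\mu^{n(1/r-1/q)}\|u\|_r .
\end{equation}
If $q$ satisfies \eqref{range2}, take $\zeta=\la^2-i\la\e$, $\mu=\la$, $s=2$ and $r=p_c$. By \eqref{pc},
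$$\|u\|_q\lesssim\la^{n(1/2-1/q)-3/2}\bigl(\la^{-1/2}+\e^{-1/2}\bigr)\|f\|_2 .$$
Since $\e<\la$, this is \eqref{qm}.

\smallskip
\noindent\emph{The estimate \eqref{sob} for $|\zeta|<\Lambda^2$.}
Such a point of $\Omega_\delta$ is at distance at least $\delta$ from the spectrum, and so $\|(H_V-\bar\zeta)^{-1}\|_{2\to2}\le\delta^{-1}$. Using \eqref{lift} with $(p',\bar\zeta)$ in place of $(q,\zeta)$, and with $\mu=\Lambda$ and $r=s=2$, we get $\|(H_V-\bar\zeta)^{-1}\|_{2\to p'}\lesssim1$. By duality, $u=(H_V-\zeta)^{-1}f$ satisfies $\|u\|_2\lesssim\|f\|_p$. Now \eqref{lift} with $\mu=\Lambda$, $s=p$ and $r=2$ gives
\[
\|u\|_q\lesssim\|f\|_p+\|u\|_2\lesssim\|f\|_p .\qedhere
\]
\end{proof}

It remains to prove Proposition~\ref{prop}. For this we need one fact about the free resolvent on $L^2$.

\begin{lemma}\label{decay}
If $\chi$ is the indicator function of a ball, then $\|\chi R(\zeta)\chi\|_{2\to2}\to0$ as $|\zeta|\to\infty$ in $\C\setminus[0,\infty)$.
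\end{lemma}

\begin{proof}
If $\zeta<0$, the norm is at most $1/|\zeta|$. Taking adjoints, we may therefore assume that $\Im\zeta>0$. Then
$$\chi R(\zeta)\chi=i\int_0^\infty e^{it\zeta}F(t)\,dt,\qquad F(t)=\chi e^{it\Delta}\chi .$$
The kernel of $F(t)$ is $(4\pi it)^{-n/2}\chi(x)e^{i|x-y|^2/4t}\chi(y)$. So $F$ is continuous for $t>0$ in the Hilbert--Schmidt norm, and this norm is $O(t^{-n/2})$. Also $\|F(t)\|_{2\to2}\le1$. Since $n\ge3$, it follows that $F$ is integrable on $(0,\infty)$ in operator norm.

We finish as in the Riemann--Lebesgue lemma. Because $|e^{it\zeta}|\le1$, we may approximate $F$ in $L^1$ by operator-valued step functions. For these the claim follows from $|\int_a^be^{it\zeta}dt|\le2/|\zeta|$, $0\le a<b$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
Let $T=R(\zeta)V$. By H\"older's inequality, $\|T\|_{q\to q}\le K\|V\|_{n/2}$ for $\zeta\in\Gamma$. We claim that
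\begin{equation}\label{square}
\|T^2\|_{q\to q}\to0\qquad\text{as }|\zeta|\to\infty\text{ in }\Gamma .
\end{equation}
If $W\in L^{n/2}$, then
$$\|(R(\zeta)V)^2-(R(\zeta)W)^2\|_{q\to q}\le K^2\bigl(\|V\|_{n/2}+\|W\|_{n/2}\bigr)\|V-W\|_{n/2}.$$
So it suffices to prove \eqref{square} when $V$ is bounded and supported in a ball. Let $\chi$ be the indicator function of that ball. Since $p\le2<q$, multiplication by $V$ then maps $L^q$ to $L^2$ and $L^2$ to $L^p$, and $T^2$ is the composition
$$L^q\xrightarrow{\ V\ }L^2\xrightarrow{\ \chi R(\zeta)\chi\ }L^2\xrightarrow{\ V\ }L^p\xrightarrow{\ R(\zeta)\ }L^q .$$
The norm of the second map tends to zero by Lemma~\ref{decay}, and the other three are uniformly bounded. This proves \eqref{square}.

By \eqref{krs}, the same conclusion holds for the exponent $q_0=\frac{2n}{n-2}$. Choose $\Lambda$ so that $T^2$ has norm at most $1/2$ on both $L^q$ and $L^{q_0}$ when $\zeta\in\Gamma$ and $|\zeta|\ge\Lambda^2$.

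Now let $u\in\Dom(H_V)\subset H^1\subset L^{q_0}$, and put
$$g=R(\zeta)(H_V-\zeta)u=u+Tu .$$
We may assume that $g\in L^q$, since otherwise there is nothing to prove. We have $u=(I-T)g+T^2u$, and hence
$$u=\sum_{k=0}^{m-1}T^{2k}(I-T)g+T^{2m}u,\qquad m\ge1 .$$
As $m\to\infty$, the last term tends to zero in $L^{q_0}$. The sum converges in $L^q$ to a function of norm at most $2(1+K\|V\|_{n/2})\|g\|_q$. Both limits hold in the sense of distributions, so this function is $u$, which proves \eqref{key}.
\end{proof}

\noindent\textbf{Remark.}
The same proof applies to real potentials in the closure of $C_0^\infty$ in $L^{n/2,\infty}$, the class for which $H_V$ is defined and studied in \cite{M}. Multiplication by such a $V$ maps $L^q$ to the Lorentz space $L^{p,q}$. Real interpolation along the line $\frac1p-\frac1q=\frac2n$ allows us to replace $L^p$ by $L^{p,q}$ in \eqref{krs} and \eqref{ell}. Thus $\|R(\zeta)V\|_{q\to q}\lesssim\|V\|_{L^{n/2,\infty}}$ on the sets $\Gamma$ used above, and this bound takes the place of H\"older's inequality in the proof of Proposition~\ref{prop}.

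\begin{thebibliography}{99}

\bibitem{A} S.~Agmon, \emph{Spectral properties of Schr\"odinger operators and scattering theory}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) \textbf{2} (1975), 151--218.

\bibitem{BS} M.~Beceanu and W.~Schlag, \emph{Structure formulas for wave operators}, Amer. J. Math. \textbf{142} (2020); arXiv:1612.07304.

\bibitem{BHSS} M.~D.~Blair, X.~Huang, Y.~Sire and C.~D.~Sogge, \emph{Uniform Sobolev estimates on compact manifolds involving singular potentials}, Rev. Mat. Iberoam. \textbf{38} (2022); arXiv:2009.06075.

\bibitem{BSS} M.~D.~Blair, Y.~Sire and C.~D.~Sogge, \emph{Quasimode, eigenfunction and spectral projection bounds for Schr\"odinger operators on manifolds with critically singular potentials}, J. Geom. Anal. \textbf{31} (2021); arXiv:1904.09665.

\bibitem{G1} M.~Goldberg, \emph{Dispersive estimates for the three-dimensional Schr\"odinger equation with rough potentials}, Amer. J. Math. \textbf{128} (2006); arXiv:math/0407331.

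\bibitem{G2} M.~Goldberg, \emph{Strichartz estimates for the Schr\"odinger equation with time-periodic $L^{n/2}$ potentials}, J. Funct. Anal. \textbf{256} (2009); arXiv:0708.1547.

\bibitem{Gu} S.~Guti\'errez, \emph{Non trivial $L^q$ solutions to the Ginzburg--Landau equation}, Math. Ann. \textbf{328} (2004), 1--25.

\bibitem{HS} X.~Huang and C.~D.~Sogge, \emph{Uniform Sobolev estimates in $\R^n$ involving singular potentials}, arXiv:2101.09826.

\bibitem{K} T.~Kato, \emph{Wave operators and similarity for some non-selfadjoint operators}, Math. Ann. \textbf{162} (1966), 258--279.

\bibitem{KRS} C.~E.~Kenig, A.~Ruiz and C.~D.~Sogge, \emph{Uniform Sobolev inequalities and unique continuation for second order constant coefficient differential operators}, Duke Math. J. \textbf{55} (1987), 329--347.

\bibitem{M} H.~Mizutani, \emph{Uniform Sobolev estimates for Schr\"odinger operators with scaling-critical potentials and applications}, Anal. PDE \textbf{13} (2020); arXiv:1609.03253.

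\bibitem{RS} M.~Reed and B.~Simon, \emph{Methods of Modern Mathematical Physics II: Fourier Analysis, Self-Adjointness}, Academic Press, 1975.

\bibitem{St70} E.~M.~Stein, \emph{Singular Integrals and Differentiability Properties of Functions}, Princeton University Press, 1970.

\bibitem{St93} E.~M.~Stein, \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals}, Princeton University Press, 1993.

\bibitem{T} P.~A.~Tomas, \emph{A restriction theorem for the Fourier transform}, Bull. Amer. Math. Soc. \textbf{81} (1975), 477--478.

\end{thebibliography}

\end{document}
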